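\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{On the Tradeoff Between Coding Gain and Subpacketization of Placement Delivery Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a coded caching system with $K$ users and memory ratio $\mu$, the Maddah-Ali--Niesen scheme has coding gain $K\mu+1$, but the number $F$ of packets per file is exponential in $K$. Yan, Cheng, Tang and Chen introduced placement delivery arrays (PDAs) and showed that, for $\mu=1/q$ or $(q-1)/q$, giving up one unit of gain lowers the exponent. In this paper, we determine what giving up $\theta$ units can achieve. Firstly, every PDA with loss $\theta$ has $\ln F=\Omega(K/\theta)$. Secondly, for $\theta=1$ and $K\ge 30q^2$, the two arrays of Yan \emph{et al.} have exactly the least $F$ among all PDAs. This also gives the sharp form of a bound of Fox, Huang and Sudakov on induced matchings. Thirdly, for every fixed $\mu\in(0,1)$ and every $2\le\theta\le\mu K$, we construct a PDA with loss at most $\theta$ and $\ln F=O\big(\frac K\theta\ln^4K\ln\ln K\big)$. Thus the least $\ln F$ is $K/\theta$ up to a polylogarithmic factor. In particular, a loss of $\ln^4K$ makes $F$ subexponential, and an asymptotically optimal rate is attained with quasi-polynomial $F$.
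\end{abstract}

\begin{IEEEkeywords}
Placement Delivery Array, Coded Caching, Subpacketization, Ruzsa--Szemer\'edi Graph.
\end{IEEEkeywords}

\section{Introduction}

Demand for video is concentrated on a limited library and on a few busy hours. A network can therefore fill the memories of its users while it is idle and transmit less while it is busy. Maddah-Ali and Niesen (MN) \cite{MN} showed that such memories also allow one coded transmission to serve many users. If each of $K$ users stores a fraction $\mu$ of the library, their scheme serves $K\mu+1$ users at a time. Its rate is optimal under uncoded placement when there are at least $K$ files \cite{YMA}. However, it cuts every file into $F=\binom K{K\mu}$ packets.

To reduce $F$, Yan \emph{et al.} \cite{YCTC} introduced the \emph{placement delivery array (PDA)}. They constructed PDAs with gain $K\mu$ and $F=q^{K/q-1}$ for $\mu=1/q$, and with gain $K\mu$ and $F=(q-1)q^{K/q-1}$ for $\mu=(q-1)/q$. A scheme equivalent to the first one was obtained from linear codes in \cite{TR}. Later constructions use hypergraphs \cite{SZG}, dense Ruzsa--Szemer\'edi graphs \cite{AMS,STD}, projective geometry \cite{CKSM}, Cartesian products \cite{WCWC} and other structures; see \cite{WPC} for a recent list. In particular, Shangguan \emph{et al.} \cite{SZG} obtained subexponential $F$ at a constant rate, though this rate exceeds the MN rate by a constant factor. Stronger results are implicit in graph theory. The graphs of Fischer \emph{et al.} \cite{FLN}, as refined by Goel \emph{et al.} \cite{GKK} and extended in \cite{AJX}, give PDAs with $F=K^{O(\log\log K)}$ in which an arbitrarily small but fixed fraction of the gain is lost.

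Less is known in the converse direction. The MN scheme has the least $F$ among regular PDAs that lose no gain \cite{YCTC}. Cheng \emph{et al.} \cite{CHWW} proved that the delivery in the first array of \cite{YCTC} is optimal, or approximately so, \emph{for its own placement}. For $\mu=1/2$, the graph-theoretic argument of Fox \emph{et al.} \cite{FHS} gives an exponential lower bound on $F$ at loss one. It is sharp for regular graphs and misses the exponent by a factor of $3$ in general.

In this paper, we study the least subpacketization $F^*(K,\mu,\theta)$ of a PDA whose coding gain falls short of $K\mu+1$ by at most $\theta$. For fixed $\mu$, large $K$ and all $2\le\theta\le\mu K/2$, we prove
\begin{equation}\label{eq_main}
c_\mu\frac K\theta\ \le\ \ln F^*(K,\mu,\theta)\ \le\ C_\mu\frac K\theta\,\ln^3\!\Big(\frac{2K}\theta\Big)\,\ln\theta\,\ln\ln(3K)
\end{equation}
with positive constants $c_\mu,C_\mu$. For $\theta=1$, we prove that both arrays of \cite{YCTC} are exactly optimal when $K\ge30q^2$. No regularity is assumed in either result. The upper bound comes from a new operation on PDAs, which raises a very small memory ratio to any prescribed one and keeps the loss small.

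The paper is arranged as follows. Section \ref{sec_model} recalls the model. Section \ref{sec_lower} describes a PDA by a family of sets and proves the lower bound in \eqref{eq_main}. Section \ref{sec_opt} treats loss one. Section \ref{sec_new} presents the construction, Section \ref{sec_perf} compares it with earlier ones, and Section \ref{sec_con} concludes.

\textbf{Notations}: We write $[a]=\{1,\ldots,a\}$ and $(a)_j=a(a-1)\cdots(a-j+1)$, with $(a)_0=1$. The entropy $H(\cdot)$ is in nats, and $0\ln0=0$.

\section{Network Model And Known PDAs}\label{sec_model}

A server holds $N\ge K$ files and broadcasts to $K$ users, each of which can store $M$ files. We put $\mu=M/N\in(0,1)$. Every file is cut into $F$ equal packets, and the caches are filled before the requests are known. The rate $R$ is the worst-case length of the broadcast, measured in files.

\begin{definition}[\cite{YCTC}]
Let $\mathcal X$ be a set of $F$ rows and $\mathcal Y$ a disjoint set of $S$ labels. An array $\mathbf P=[p_{x,k}]$, $x\in\mathcal X$, $k\in[K]$, with entries in $\mathcal Y\cup\{*\}$ is a $(K,F,Z,S)$ PDA if
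\begin{itemize}
\item[P1.] every column contains $Z$ stars;
\item[P2.] whenever two distinct cells $(x,k)$ and $(x',k')$ carry the same label, $p_{x,k'}=p_{x',k}=*$.
\end{itemize}
\end{definition}

Condition P2 forces $x\ne x'$ and $k\ne k'$. Unlike \cite{YCTC}, we allow unused labels, since discarding them only lowers $S$. By \cite[Theorem 1]{YCTC}, a $(K,F,Z,S)$ PDA gives a caching scheme with $F$ packets per file, memory ratio $Z/F$ and rate $R=S/F$. Its \emph{coding gain} is $K(F-Z)/S$, the average number of occurrences of a label.

\begin{definition}
For $0\le\theta\le\mu K$, let $F^*(K,\mu,\theta)$ be the least $F$ for which there is a $(K,F,Z,S)$ PDA with
\begin{equation}\label{eq_loss}
\frac ZF\le\mu,\qquad \frac SF\le\frac{K(1-\mu)}{K\mu+1-\theta}.
\end{equation}
Such a PDA is said to have loss at most $\theta$.
\end{definition}

The MN rate corresponds to $\theta=0$, and the rate $(1-\mu)/\mu$ to $\theta=1$. For integers $q\ge2$ and $m\ge1$, the arrays $\mathbf A^{q,m}$ and $\mathbf B^{q,m}$ of \cite[Theorems 4 and 5]{YCTC} have parameters
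\[
\big(q(m+1),\,q^m,\,q^{m-1},\,(q-1)q^m\big)\quad\text{and}\quad\big(q(m+1),\,(q-1)q^m,\,(q-1)^2q^{m-1},\,q^m\big).
\]
They have loss one, at $\mu=1/q$ and $\mu=(q-1)/q$ respectively.

\section{A Lower Bound For Arbitrary Loss}\label{sec_lower}

Fix a PDA with $Z<F$, and put
\[
\mathcal V=\mathcal X\cup\mathcal Y,\qquad n=F+S,\qquad \alpha=\frac{F-Z}F,\qquad\beta=\frac{F-Z}S .
\]
If \eqref{eq_loss} holds, then
\begin{equation}\label{eq_ab}
\alpha\ge1-\mu,\qquad\beta\ge\mu-\frac{\theta-1}K .
\end{equation}

For a row $x$, let $\Sigma_x$ be the set of columns in which $x$ has a star. For a label $y$, let $\Sigma_y$ be the set of columns in which $y$ occurs. Write $s(v)=|\Sigma_v|$. A \emph{slot} is a pair $(v,k)$ with $v\in\mathcal V$ and $k\in\Sigma_v$. Define $\varphi(v,k)=v$ if $v$ is a row. If $v$ is a label, let $\varphi(v,k)$ be the row in which $v$ occurs in column $k$.

\begin{lemma}\label{lem_sets}
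For every $k$, the map $\varphi(\cdot,k)$ is a bijection from $\{v:k\in\Sigma_v\}$ to $\mathcal X$, and
$\Sigma_v\setminus\{k\}\subseteq\Sigma_{\varphi(v,k)}$ for every slot $(v,k)$.
\end{lemma}
\begin{proof}
Each row has either a star or a label in column $k$, and no label occurs twice there. This gives the bijection. The inclusion is trivial for rows and is P2 for labels.
\end{proof}

The proof of the next theorem applies the usual argument for the edge-isoperimetric inequality of the cube \cite{Harper} to a random ordering of the columns.

\begin{theorem}\label{thm_lower}
For $1\le\theta\le\mu K/2$,
\[
\log_2F^*(K,\mu,\theta)\ge\frac{\mu(1-\mu)K}{\theta+1}-\log_2\frac2\mu .
\]
\end{theorem}
\begin{proof}
Take a PDA satisfying \eqref{eq_loss}, and let $E=K(F-Z)$ be its number of non-star cells. For such a cell $(x,k)$ with label $y$, Lemma \ref{lem_sets} shows that $\Sigma_x$ and $\Sigma_y$ differ in exactly $\ell=s(x)-s(y)+2$ columns, one of which is $k$. By the Cauchy--Schwarz inequality, the average of $K-s(x)$ over these cells is at least $E/F=K\alpha$, and that of $s(y)$ is at least $E/S=K\beta$. By \eqref{eq_ab}, the average of $\ell$ is at most $\theta+1$.

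Order the columns, and call the cell \emph{clean} if $k$ is the first column in which $\Sigma_x$ and $\Sigma_y$ differ. Split $\mathcal V$ according to whether $\Sigma_v$ contains the first column, split each part according to the second column, and so on. The row and the label of a clean cell $(x,k)$ are separated at a split by column $k$. The non-star cells of one column have distinct rows and distinct labels. Hence a split of $b$ elements into $b_0$ and $b_1$ elements accounts for at most
\[
\min(b_0,b_1)\le\tfrac12\left(b\log_2b-b_0\log_2b_0-b_1\log_2b_1\right)
\]
clean cells. These bounds telescope, so there are at most $\frac12n\log_2n$ clean cells.

In a uniformly random order, a cell is clean with probability $1/\ell$. By convexity, $E/(\theta+1)\le\frac12n\log_2n$. Moreover, $E/n=K/(\alpha^{-1}+\beta^{-1})$ increases with $\alpha$ and $\beta$, and the two lower bounds in \eqref{eq_ab} have sum at most $1$. Thus
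\[
\frac En\ge(1-\mu)(K\mu+1-\theta)\ge\frac{\mu(1-\mu)K}2 .
\]
Finally, \eqref{eq_loss} gives $n\le2F/\mu$, and the claim follows.
\end{proof}

\section{Optimality Of The PDAs With Loss One}\label{sec_opt}

For $\theta=1$ we need an argument that is exact for the arrays $\mathbf A^{q,m}$ and $\mathbf B^{q,m}$. We prepare it in three lemmas.

Whenever a slot $(v,k)$ is under discussion, write $s=s(v)$ and $z=s(\varphi(v,k))$. By Lemma \ref{lem_sets}, $z\ge s-1$. Call the slot \emph{tight} if $z=s-1$. In that case $v$ is a label and $\Sigma_{\varphi(v,k)}=\Sigma_v\setminus\{k\}$. Define
\[
\Gamma(z,s)=\sum_{j=0}^{s-1}\ln\frac{(z)_j}{(s)_j},\qquad
\rho_j(x)=\sum_{\substack{(v,k):\ \varphi(v,k)=x\\ s(v)>j}}\frac1{s(v)}\quad(x\in\mathcal X,\ 0\le j<s(x)).
\]

\begin{lemma}\label{lem_ent}
Every PDA satisfies
\[
n\ln n\ \ge\ \sum_{x\in\mathcal X}\ \sum_{j<s(x)}\rho_j(x)\ln\rho_j(x)-\sum_{\rm slots}\frac{\Gamma(z,s)}s .
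\]
\end{lemma}
\begin{proof}
Choose $V$ uniformly from $\mathcal V$, put $s=s(V)$, and list $\Sigma_V$ in a uniformly random order $k_1,\ldots,k_s$. If $s\ge1$ and $(V,k_s)$ is tight, attach a flag to the last letter. Let $\Omega$ be the resulting word. Given $V$, it is uniform on $s!$ words, so
\begin{equation}\label{eq_HV}
\ln n=H(V)\ge H(\Omega)-\mathbb E\ln s! .
\end{equation}
By the chain rule, $H(\Omega)$ is at least the expected total cost of the letters of $\Omega$. Here the cost of a letter is minus the logarithm of its conditional probability, given that $\Omega$ begins with the preceding letters. We bound the flagged and the unflagged letters separately.

\emph{Flagged letters.} Let $J$ be an unflagged word of length $j$, and let $e$ be the number of rows $x$ for which $\Sigma_x$ is the set of letters of $J$. Rows never produce flags, so $\Omega$ begins with $J$ with probability at least $e/(n\,j!)$. If $\Omega$ is $J$ followed by a flagged $k$, then $\varphi(V,k)$ is one of those $e$ rows. As $\varphi(\cdot,k)$ is injective, this event has probability at most $e/(n\,(j+1)!)$. Thus a flagged letter costs at least $\ln s$. A given tight slot equals $(V,k_s)$ with probability $1/(ns)$. The flagged letters therefore contribute at least
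\begin{equation}\label{eq_flag}
\sum_{\rm tight\ slots}\frac{\ln s}{ns}.
\end{equation}

\emph{Unflagged letters.} Let $\mathcal E_j$ be the event that $\Omega$ has an unflagged letter in position $j+1$. On this event put $J=(k_1,\ldots,k_j)$ and $X=\varphi(V,k_{j+1})$. Conditioning on $\mathcal E_j$ can only increase the conditional probability of such a letter. So these letters contribute at least $\Pr(\mathcal E_j)H(k_{j+1}\mid J,\mathcal E_j)$.

The probability that $\mathcal E_j$ holds and $(V,k_{j+1})$ equals a given slot is $1/(ns)$ if $j<\min(s,z)$, and is $0$ otherwise. Hence $\Pr(\mathcal E_j,X=x)=\rho_j(x)/n$ for $j<s(x)$. Given $\mathcal E_j$ and $X=x$, the letter $k_{j+1}$ determines the slot, and each possible slot has probability $1/(s\rho_j(x))$. Given the slot, $J$ is uniform on $(s-1)_j$ words. Given only $X$, it takes at most $(z)_j$ values, because its letters lie in $\Sigma_X$. Consequently,
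\begin{align*}
H(k_{j+1}\mid J,\mathcal E_j)&\ge H(k_{j+1},J\mid X,\mathcal E_j)-H(J\mid X,\mathcal E_j)\\
&\ge\mathbb E\Big[\ln\rho_j(X)+\ln(s-j)-\ln\frac{(z)_j}{(s)_j}\ \Big|\ \mathcal E_j\Big],
\end{align*}
where we used $s\,(s-1)_j=(s-j)(s)_j$.

Multiply by $\Pr(\mathcal E_j)$ and sum over $j$. The terms $\ln(s-j)$ add up to $\mathbb E\ln s!$, since a flagged letter has $s-j=1$. They cancel in \eqref{eq_HV}. The terms $\ln\rho_j(X)$ give the first sum of the lemma, divided by $n$. The remaining terms give $-\Gamma(z,s)/(ns)$ for each slot, except that the summand $j=s-1$ is missing for a tight slot. That summand equals $(\ln s)/(ns)$ and is supplied by \eqref{eq_flag}.
\end{proof}

\begin{lemma}\label{lem_num}
Let $q>1$ and $g\ge30q$ be real. Put $\widetilde\Gamma(z,s)=\Gamma(z,s)$ for $z\ge s$, and $\widetilde\Gamma(s-1,s)=\Gamma(s-1,s)+1+\ln q$. There is $c>0$ such that, for all integers $s\ge1$ and $z\ge s-1$,
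\begin{equation}\label{eq_num}
\widetilde\Gamma(z,s)\le c\left[s(z-s)+(s-g)^2\right].
\end{equation}
\end{lemma}
\begin{proof}
Put $\Lambda=\frac32\ln g-1$, $\delta=\Lambda/g$ and $c=1-\delta$. Both $\Lambda/g$ and $\Lambda^2/g$ decrease for $g\ge30$. Evaluating at $g=30$ gives
\begin{equation}\label{eq_consts}
\delta<\frac17,\qquad\frac{\Lambda^2}{g-2\Lambda}<0.8 .
\end{equation}

First let $z=s-1$, and write $t=s-g$. We have $\Gamma(s-1,s)=\ln(s!/s^s)\le-s+1+\frac12\ln s$. Using $\ln s\le\ln g+t/g$ and $\ln q\le\ln g-\ln30$, we obtain
\[
\widetilde\Gamma(s-1,s)+s\ \le\ \Lambda-0.4+\frac t{2g}\ \le\ \Lambda+\delta t+ct^2\ =\ \delta s+ct^2 .
\]
The second step holds because $(\delta-\frac1{2g})t+ct^2\ge-\delta^2/(4c)>-0.4$. This is \eqref{eq_num}.

Now let $z=s+d$ with $d\ge0$. Then
\[
\Gamma(z,s)=\sum_{i=1}^d(s-\Delta_i),\qquad\text{where}\quad\Delta_i=s-\sum_{j=0}^{s-1}\ln\frac{s+i}{s+i-j}.
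\]
So \eqref{eq_num} reads $\sum_{i=1}^d(\delta s-\Delta_i)\le c(s-g)^2$. The numbers $\Delta_i$ are nondecreasing in $i$. The function $\xi\mapsto\ln\frac{s+i}{s+i-\xi}$ is convex and vanishes at $0$, so its sum over $0,\ldots,s-1$ is at most its integral over $[0,s-\frac12]$. This gives
\begin{equation}\label{eq_Delta}
\Delta_i\ \ge\ \frac12+\Big(i+\frac12\Big)\ln\frac{s+i}{i+\frac12}\ \ge\ \frac{is}{s+i},
\end{equation}
where the last step uses $\ln\xi\ge1-1/\xi$. Let $s_0=cg/(c-\delta)>g$.
\begin{itemize}
\item Suppose $s\le s_0$. By \eqref{eq_Delta}, $\Delta_i\ge\Delta_1\ge h(s)$, where $h(s)=\frac12+\frac32\ln\frac{2(s+1)}3$ is concave and increasing. We have $h(1)>\delta$, and by \eqref{eq_consts},
\[
h(s_0)\ge h(g)\ge\Lambda+0.8>\Lambda+\frac{\Lambda^2}{g-2\Lambda}=\delta s_0 .
\]
Hence $h(s)\ge\delta s$ on $[1,s_0]$, and no term $\delta s-\Delta_i$ is positive.
\item Suppose $s>s_0$, that is, $\delta s<c(s-g)$. By \eqref{eq_Delta}, the term $\delta s-\Delta_i$ is at most $\delta s$, and it is positive only if $i<\delta s/c$. The sum is therefore at most $\delta^2s^2/c<c(s-g)^2$. \qedhere
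\end{itemize}
\end{proof}

\begin{lemma}\label{lem_key}
Let $q>1$ be real and $K\ge30q^2$. If a $(K,F,Z,S)$ PDA satisfies $1-\alpha\le1/q\le\beta$, then $F+S\ge q^{K/q}$.
\end{lemma}
\begin{proof}
Put $g=K/q$ and $a=1/q-Z/F\ge0$. From $S\le q(F-Z)$ we get
\begin{equation}\label{eq_n}
n\le qF(1+a).
\end{equation}
Exactly $K$ slots are mapped to each row $x$, and each contributes $\min(s,z)/s$ to $\sum_{j<s(x)}\rho_j(x)$. This contribution is $1-1/s$ for a tight slot and $1$ otherwise. Also, $\sum_xs(x)=KZ$. Inserting the tangent bound $\rho\ln\rho\ge(1+\ln q)\rho-q$ in Lemma \ref{lem_ent} therefore gives
\begin{equation}\label{eq_mid}
n\ln n\ge KF(\ln q+qa)-\sum_{\rm slots}\frac{\widetilde\Gamma(z,s)}s .
\end{equation}
There are $KF$ slots. Over them, $\sum z=K^2Z$ and $\sum1/s\le n$. By Lemma \ref{lem_num} and \eqref{eq_n},
\[
\sum_{\rm slots}\frac{\widetilde\Gamma(z,s)}s\le c\sum_{\rm slots}\Big(z-2g+\frac{g^2}s\Big)
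\le c\left(K^2Z-2gKF+gKF(1+a)\right)=-cKFa(K-g)\le0 .
\]
Since $q\ge\ln q$, \eqref{eq_mid} and \eqref{eq_n} yield $n\ln n\ge KF(1+a)\ln q\ge gn\ln q$.
\end{proof}

With these lemmas, the bound for loss one follows for every memory ratio.

\begin{theorem}\label{thm_exact}
Let $0<\mu<1$. Then
\begin{align*}
F^*(K,\mu,1)&\ge\mu\cdot\mu^{-\mu K}&&\text{if }\mu^2K\ge30,\\
F^*(K,\mu,1)&\ge\mu\cdot(1-\mu)^{-(1-\mu)K}&&\text{if }(1-\mu)^2K\ge30 .
\end{align*}
In particular, if $q\ge2$ is an integer, $q\mid K$ and $K\ge30q^2$, then
\[
F^*\Big(K,\frac1q,1\Big)=q^{K/q-1},\qquad F^*\Big(K,\frac{q-1}q,1\Big)=(q-1)q^{K/q-1}.
\]
\end{theorem}
\begin{proof}
A PDA with loss at most one has $\alpha\ge1-\mu$, $\beta\ge\mu$ and $F\ge\mu(F+S)$. The first bound is Lemma \ref{lem_key} with $q=1/\mu$.

For the second, exchange rows and labels as in \cite{SZG}: put $x$ in cell $(y,k)$ if $p_{x,k}=y$, and put stars elsewhere. Every column of this array has $F-Z$ non-star cells. Suppose that $x$ occurs in distinct cells $(y,k)$ and $(y',k')$, so that $k\ne k'$. If $y$ occurred in column $k'$ of the original array, P2 would give $p_{x,k'}=*$, which is false. So $(y,k')$ is a star, and likewise $(y',k)$. The new array is thus a PDA with the same $F+S$ and with $\alpha,\beta$ exchanged. Apply Lemma \ref{lem_key} to it with $q=1/(1-\mu)$.

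The arrays $\mathbf A^{q,m}$ and $\mathbf B^{q,m}$ with $m=K/q-1$ attain the two bounds.
\end{proof}

\begin{remark}
Suppose that every row has exactly $K\mu$ stars and every label occurs exactly $K\mu$ times. Then $z=s$ for all slots, $\rho_j=1/\mu$ and $n=F/\mu$. Lemma \ref{lem_ent} alone now gives both bounds of Theorem \ref{thm_exact}, for every $K$.
\end{remark}

Fox \emph{et al.} \cite{FHS} considered graphs on $\nu$ vertices whose edges split into $t$ induced matchings of size $\nu/4$. They proved $t\le(6+o(1))\log_2\nu$ in general and $t\le2\log_2\nu+2$ for regular graphs. They also gave examples with $t=2\log_2\nu+2$ whenever $\nu$ is a power of $4$. The regularity assumption can now be removed.

\begin{corollary}
If the edges of a graph on $\nu$ vertices are partitioned into $t\ge120$ induced matchings of size $\nu/4$, then $t\le2\log_2\nu+2$.
\end{corollary}
\begin{proof}
Take two copies of the vertex set as rows and labels. Put $p_{x,k}=y$ if $xy$ belongs to the $k$-th matching, and put stars elsewhere. Since the matchings are disjoint and induced, this is a $(t,\nu,\nu/2,\nu)$ PDA. Lemma \ref{lem_key} with $q=2$ gives $2\nu\ge2^{t/2}$.
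\end{proof}

\section{A New Construction Of PDA}\label{sec_new}

The construction has two steps. We first build a PDA with about $\theta$ stars per row and with $\ln F$ polylogarithmic in $K$. We then take a power of it, with exponent of order $K/\theta$, to reach the memory ratio $\mu$.

\subsection{Construction For Small $M/N$}

Shifting a point along one of many nearly orthogonal vectors is the idea of \cite{FLN,GKK}. We apply it to $r$ independent blocks. The aim, as in the reconstruction argument of Nisan and Wigderson \cite{NW}, is to overwrite one $r$-bit output of a seed while every other output stays in a short list.

Let $r\ge2$ and $m\ge1$ be integers, and put
\begin{equation}\label{eq_par}
Q=2^r,\qquad w=\lceil4r\ln(m+1)\rceil,\qquad d=rw .
\end{equation}
There are vectors $\mathbf v_1,\ldots,\mathbf v_m\in\{-1,1\}^d$ with
\begin{equation}\label{eq_orth}
|\langle\mathbf v_i,\mathbf v_j\rangle|\le w\qquad(i\ne j).
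\end{equation}
Indeed, by Hoeffding's inequality, independent uniform vectors violate \eqref{eq_orth} with probability at most $m(m-1)e^{-w^2/(2d)}<1$. In $\mathbb Z_{2d}$, define
\[
I_0=\{0,\ldots,d-1\},\qquad I_1=\{d,\ldots,2d-1\},\qquad I_b^+=I_b+\{-w,\ldots,w\}.
\]
Since $\langle\mathbf v_i,\mathbf v_i\rangle=d$, adding $\mathbf v_i$ to $\mathbf u\in\mathbb Z_{2d}^d$ moves $\langle\mathbf u,\mathbf v_i\rangle$ from one half to the other.

\textbf{Construction I}: The rows of the array $\mathbf C^{r,m}$ are the tuples $\mathbf u=(\mathbf u_1,\ldots,\mathbf u_r)\in(\mathbb Z_{2d}^d)^r$. Its columns are the pairs $(i,\mathbf b)\in[m]\times\{0,1\}^r$, and its label set is $(\mathbb Z_{2d}^d)^r\times\{0,1\}^r$. The entry in row $\mathbf u$ and column $(i,\mathbf b)$ is defined as follows.
\begin{itemize}
\item If $\langle\mathbf u_a,\mathbf v_i\rangle\in I^+_{b_a}$ for all $a\in[r]$, it is a star.
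\item Otherwise it is $(\mathbf y,\mathbf c)$, where $\mathbf y_a=\mathbf u_a+c_a\mathbf v_i$, and $c_a\in\{0,1\}$ is the unique value for which $\langle\mathbf y_a,\mathbf v_i\rangle\in I_{b_a}$.
\end{itemize}

\begin{theorem}\label{thm_base}
The array $\mathbf C^{r,m}$ is an $(mQ,F_0,Z_0,QF_0)$ PDA with $F_0=(2d)^{rd}$ and $Z_0/F_0<8/Q$.
\end{theorem}
\begin{proof}
For a uniform row, the $r$ values $\langle\mathbf u_a,\mathbf v_i\rangle$ are independent and uniform in $\mathbb Z_{2d}$. So the fraction of stars in every column is
\[
\Big(\frac{d+2w}{2d}\Big)^r=\frac1Q\Big(1+\frac2r\Big)^r<\frac{e^2}Q<\frac8Q .
\]
Suppose that two distinct cells $(\mathbf u,(i,\mathbf b))$ and $(\mathbf u',(j,\mathbf b'))$ carry the label $(\mathbf y,\mathbf c)$. The label and the index $i$ determine both $\mathbf u$ and $\mathbf b$, so $i\ne j$. By \eqref{eq_orth}, for every $a$,
\[
\langle\mathbf u_a,\mathbf v_j\rangle=\langle\mathbf y_a,\mathbf v_j\rangle-c_a\langle\mathbf v_i,\mathbf v_j\rangle\in I^+_{b'_a}.
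\]
Thus the cell $(\mathbf u,(j,\mathbf b'))$ is a star. By symmetry, so is $(\mathbf u',(i,\mathbf b))$.
\end{proof}

\subsection{Powers Of A PDA}

Let $\mathbf P$ be any $(K,F,Z,S)$ PDA with rows $\mathcal X$ and labels $\mathcal Y$. Let $\mathcal Y_k$ be the set of the $F-Z$ labels in column $k$. In contrast to Cartesian product constructions such as \cite{WCWC}, the next operation does not change the set of users.

\textbf{Construction II}: For an integer $L\ge1$, the array $\mathbf P^{[L]}$ has row set $(\mathcal X\cup\mathcal Y)^L\setminus\mathcal Y^L$, column set $[K]$ and label set $\mathcal Y^L$. The entry in row $\mathbf x=(x_1,\ldots,x_L)$ and column $k$ is defined as follows.
\begin{itemize}
\item If some $x_l$ lies in $\mathcal Y_k$, or is a row of $\mathbf P$ with $p_{x_l,k}=*$, it is a star.
\item Otherwise it is $(y_1,\ldots,y_L)$, where $y_l=p_{x_l,k}$ for $x_l\in\mathcal X$, and $y_l=x_l$ for $x_l\in\mathcal Y$.
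\end{itemize}

\begin{theorem}\label{thm_power}
The array $\mathbf P^{[L]}$ is a $(K,F',Z',S')$ PDA with
\[
F'=(F+S)^L-S^L,\qquad S'=S^L,\qquad F'-Z'=S^L-(S-F+Z)^L .
\]
\end{theorem}
\begin{proof}
Fix $k$. The entries of column $k$ define a bijection from its non-star cells onto the tuples $\mathbf y\in\mathcal Y^L$ having at least one coordinate in $\mathcal Y_k$. The inverse replaces every coordinate $y_l\in\mathcal Y_k$ by the row of $\mathbf P$ that carries it in column $k$. This proves P1 and the stated counts.

Suppose that distinct cells $(\mathbf x,k)$ and $(\mathbf x',k')$ carry the label $\mathbf y$. By the bijection, $k\ne k'$ and $y_l\in\mathcal Y_{k'}$ for some $l$. If $x_l\in\mathcal Y$, then $x_l=y_l\in\mathcal Y_{k'}$. If $x_l\in\mathcal X$, then $p_{x_l,k}=y_l$, and $y_l$ also occurs in column $k'$ of $\mathbf P$, so $p_{x_l,k'}=*$ by P2. In both cases $(\mathbf x,k')$ is a star. By symmetry, so is $(\mathbf x',k)$.
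\end{proof}

\begin{example}
Let $\mathbf P=[\,0\ \ 1\,]$, with a single row $x$ and no stars. The rows of $\mathbf P^{[2]}$ are $xx,\,x0,\,x1,\,0x,\,1x$. In this order they form the $(2,5,2,4)$ PDA
\[
\mathbf P^{[2]}=\left[\begin{array}{cc}00&11\\ *&10\\ 01&*\\ *&01\\ 10&*\end{array}\right].
\]
\end{example}

\subsection{Construction For Arbitrary $M/N$}

\begin{theorem}\label{thm_upper}
There is an absolute constant $C$ such that, for all $0<\mu<1$ and $2\le\theta\le\mu K$,
\[
\ln F^*(K,\mu,\theta)\le C\ln\Big(\frac1{1-\mu}\Big)\,\frac K\theta\,\ln^3\!\Big(\frac{2K}\theta\Big)\,\ln\theta\,\ln\ln(3K).
\]
\end{theorem}
\begin{proof}
Let $Q=2^r$ be the least power of two with $Q\ge9K/(\theta-1)$, and let $m=\lceil K/Q\rceil$. Then
\begin{equation}\label{eq_Q}
\frac9\mu<Q<\frac{36K}\theta,\qquad m+1\le\theta .
\end{equation}
Let $L$ be the largest integer such that
\begin{equation}\label{eq_L}
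T:=\Big(1+\frac1Q\Big)^L\le\frac{1-8/Q}{1-\mu}.
\end{equation}
Since $(1-8/Q)/(1+1/Q)\ge1-9/Q>1-\mu$, we have $L\ge1$. By the maximality of $L$,
\begin{equation}\label{eq_T}
(1-\mu)T>1-\frac9Q .
\end{equation}
Form $(\mathbf C^{r,m})^{[L]}$ and keep $K$ of its $mQ$ columns. By Theorems \ref{thm_base} and \ref{thm_power}, this is a $(K,F,Z,S)$ PDA with
\[
\frac SF=\frac1{T-1},\qquad 1-\frac ZF=\frac{1-(1-\beta_0)^L}{T-1},\qquad\text{where}\quad\beta_0=\frac{F_0-Z_0}{QF_0}\ge\frac{1-8/Q}{Q+1}.
\]

\emph{Memory.} The function $b\mapsto1-(1-b)^L$ is increasing and concave on $[0,1]$. It vanishes at $0$ and equals $1-1/T$ at $b=1/(Q+1)$. Hence $1-(1-\beta_0)^L\ge(1-8/Q)(1-1/T)$. By \eqref{eq_L},
\[
1-\frac ZF\ge\frac{1-8/Q}T\ge1-\mu .
\]

\emph{Rate.} By \eqref{eq_T}, $(1-\mu)(T-1)>\mu-9/Q\ge\mu-(\theta-1)/K$. This gives the second inequality of \eqref{eq_loss}.

\emph{Subpacketization.} By \eqref{eq_L}, $L\le(Q+1)\ln\frac1{1-\mu}$. Moreover,
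\[
\ln F\le L\ln\big((Q+1)F_0\big)=L\big(rd\ln(2d)+\ln(Q+1)\big).
\]
By \eqref{eq_par} and \eqref{eq_Q}, $r=O(\ln(2K/\theta))$, $d=O(r^2\ln\theta)$ and $\ln(2d)=O(\ln\ln(3K))$, with absolute constants. The stated bound follows.
\end{proof}

\begin{remark}
If $\mu$ is rational with denominator $b$, the memory ratio can be made exactly $\mu$. Stack $b$ copies of the array with disjoint label sets, and replace the surplus labels of each column by stars. This multiplies $F$ by $b$ and does not increase the rate.
\end{remark}

\section{Performance Analysis}\label{sec_perf}

Fix $\mu$ and let $K\to\infty$. Theorems \ref{thm_lower} and \ref{thm_upper} give \eqref{eq_main}. For the lower bound when $K/\theta$ is bounded, it suffices to note that $F\ge2$, since an array with one row and $Z<F$ has rate at least $K$. A PDA with loss $\theta\le\mu K/2$ has rate at most $1+O(\theta/K)$ times the MN rate. Table \ref{tab} lists some cases.

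\begin{table}[!htp]
\centering
\caption{Loss and subpacketization at a fixed memory ratio}\label{tab}
\begin{tabular}{llll}
\toprule
Scheme & Loss $\theta$ & Achieved $\ln F$ & Lower bound proved here\\
\midrule
MN \cite{MN} & $0$ & $\ln\binom K{K\mu}$ & \\
\cite{YCTC}, $\mu=1/q$, $q\mid K$ & $1$ & $(K/q-1)\ln q$ & $(K/q-1)\ln q$\\
Theorem \ref{thm_upper} & $\ln^4K$ & $O(K(\ln\ln K)^2/\ln K)$ & $\Omega(K/\ln^4K)$\\
Theorem \ref{thm_upper} & $K^\gamma$, $0<\gamma<1$ & $O(K^{1-\gamma}\ln^4K\ln\ln K)$ & $\Omega(K^{1-\gamma})$\\
Theorem \ref{thm_upper} & $K/\ln K$ & $O(\ln^2K(\ln\ln K)^4)$ & $\Omega(\ln K)$\\
\cite{FLN,GKK}, $\mu$ near $1/2$ & $\varepsilon K$, $\varepsilon$ fixed & $O_\varepsilon(\ln K\ln\ln K)$ & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Comparison With Earlier PDAs}

The arrays of \cite{YCTC} keep the rate asymptotically optimal and lower the constant in the exponent of $F$. Theorem \ref{thm_exact} shows that no PDA with the same rate can lower it further. Theorem \ref{thm_upper} shows that a rate larger by a factor of only $1+O(\ln^4K/K)$ already allows $F=e^{o(K)}$, at every memory ratio.

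The second family of \cite{SZG} has $\ln F=O(K^{1/t})$, memory ratio $\mu=1-(1-1/q)^t$ and rate $(q-1)^t$. This rate is $q^t-(q-1)^t$ times the limiting MN rate $(1-\mu)/\mu$, and the factor is at least $3$ for $t\ge2$. Taking $\theta=K/\ln K$ in Theorem \ref{thm_upper} gives a factor $1+o(1)$ together with quasi-polynomial $F$.

\subsection{Comparison With Ruzsa--Szemer\'edi Graphs}

For $\theta=\varepsilon K$ with $\varepsilon$ fixed, Theorem \ref{thm_upper} gives $F=K^{O(\log\log K)}$, the same order as \cite{FLN,GKK}. The improvement lies in the dependence on $\varepsilon=\theta/K$. A direct use of their method needs about $K$ vectors with pairwise correlation $O(\varepsilon)$. The standard choice of such vectors has dimension of order $\varepsilon^{-2}\ln K$, which gives nothing subexponential for $\theta\le\sqrt K$. Construction I needs only correlation $1/r$, of order $1/\ln(1/\varepsilon)$, and Construction II costs a single factor of order $1/\varepsilon$. By Theorem \ref{thm_lower}, this factor is necessary.

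\section{Conclusions}\label{sec_con}

We determined the logarithm of the least subpacketization of a PDA with loss $\theta$, up to a polylogarithmic factor, for every fixed memory ratio and all $2\le\theta\le\mu K/2$. For loss one, we proved that the arrays of Yan \emph{et al.} are exactly optimal when $K\ge30q^2$.

The lower bounds concern PDAs only, and the new construction is meant for large $K$. Three questions are not settled here. The first is whether the condition $K\ge30q^2$ can be dropped for irregular arrays. The second is whether every loss $\theta\to\infty$ allows $F=e^{o(K)}$. The third is whether $F$ can be polynomial in $K$ at a constant rate, which is the open problem of finding Ruzsa--Szemer\'edi graphs with polynomially many induced matchings of linear size.

\end{document}
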